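\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\NH}{\mathsf{NH}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
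\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grdim}{grdim}

\title{Derived equivalences from the $\mathfrak{sl}_2$ relations alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that biadjoint functors between finite-dimensional graded algebras induce derived equivalences as soon as they satisfy the $\sltwo$ commutation relation up to isomorphism and admit a divided square. No Hecke algebra is assumed to act, and no positivity is required of the gradings. The even and odd nilHecke algebras appear as a consequence, above each simple lowest weight module. We allow the interchange law to be twisted by an arbitrary scalar, and show that this scalar must be $\pm1$ once a weight of absolute value at least four occurs.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $\Bbbk$ be an algebraically closed field of any characteristic, and let $A_\lambda$, for $\lambda\in\Z$, be finite-dimensional graded algebras, almost all zero. Write $t$ for the grading shift and put $[m]=(1-t^m)/(1-t)$. Suppose that exact functors $E$ and $F$ between their module categories raise and lower $\lambda$ by two, that they are biadjoint up to the usual shifts, and that there exist isomorphisms of functors
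\begin{equation}\label{eq:intro}
FE\1_\lambda\cong t^{-1}EF\1_\lambda\oplus[-\lambda]\1_\lambda,\qquad E^2\cong[2]E^{(2)}.
\end{equation}
For $\lambda>0$ the copies of the identity are moved to the other side. We call this a \emph{naive action} of $\sltwo$. Nothing is asked of the isomorphisms \eqref{eq:intro} except that they exist.

The Weyl group of $\sltwo$ identifies the Grothendieck groups of $A_\lambda$ and $A_{-\lambda}$. In this article, we prove that \emph{for every naive action the algebras $A_\lambda$ and $A_{-\lambda}$ are derived equivalent} (Theorem~\ref{thm:main}). The same holds for superalgebras, and for abstract graded 2-categories with finite-dimensional spaces of 2-morphisms.

\subsection{Chuang-Rouquier equivalences and Hecke algebras}

Chuang and Rouquier \cite{CR} lifted the Weyl group action to derived categories and deduced Brou\'e's abelian defect conjecture for symmetric groups. Their construction requires natural transformations of $E$ and $E^2$ satisfying affine Hecke relations. These transformations produce the divided powers of $E$, the differentials of the Rickard complex, and the homotopies which make it invertible. They became the generators of the 2-categories of Lauda and Rouquier \cite{Lau,Rou}. The passage from isomorphisms of functors to this finer structure is the starting point of higher representation theory, see \cite[Section 1]{Kam}.

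Finding the finer structure can be hard. In geometry it was obtained from deformations of the underlying varieties \cite{CKL1,CKL2}. For spin symmetric groups the usual relations are the wrong ones, and a second, odd, theory was needed \cite{EKL,KKO,EL,BE}. Ebert, Lauda, and Vera \cite{ELV}, and independently Brundan and Kleshchev \cite{BK}, proved that the odd Rickard complex is invertible. Together with work of Kleshchev and Livesey \cite{KL}, this gave Brou\'e's conjecture for the double covers.

These two theorems leave open how much of the structure has to be assumed, and whether further families of equivalences lie beyond the even and odd ones.

\subsection{Equivalences without Hecke algebras}

The closest earlier result is Cautis's rigidity theorem \cite{Cau}, which builds on \cite{CL}. It produces even nilHecke relations from the commutation relation and two further hypotheses. The first is a family of endomorphisms $\theta$ of the identity functors satisfying a hard Lefschetz condition. The second is that each $\End(\1_\lambda)$ vanishes in negative degrees and is one-dimensional in degree zero.

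We assume neither, and we treat the even and odd cases together. The datum $\theta$ is replaced by the requirement that $E^2$ split. Without positivity, the degree arguments of \cite{Cau} are not available on the whole category, and we do not construct a global 2-representation. We instead construct one above each simple module $S$ with $FS=0$, where positivity turns out to be automatic. The resulting complexes are then glued, and the obstruction to gluing vanishes because they are invertible.

\subsection{Even and odd}

The even and odd theories differ by a sign in the interchange law. More general twists arise in the study of odd Khovanov homology \cite{Put,SV}, so we let transformations of degrees $a$ and $b$ commute up to $\eps^{ab}$ for an arbitrary $\eps\in\Bbbk^\times$. Theorem~\ref{thm:sign} shows that $\eps=\pm1$ as soon as $A_\lambda\neq0$ for some $|\lambda|\ge4$. For $\eps=\pm1$, Theorem~\ref{thm:nilhecke} shows that each $\End(E^rS)$ is a cyclotomic quotient of the even or the odd nilHecke algebra. In this setting, then, there is no third theory.

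\subsection{Specifics}

Section~\ref{sec:graded} fixes conventions and states the results that we quote. Section~\ref{sec:local} attaches a 2-category to each simple lowest weight module and computes its morphism spaces in low degrees. The method there, of alternating adjunction with the commutation relation, is that of \cite{CL,Cau}. The nilHecke relations are derived in Section~\ref{sec:nil}. Section~\ref{sec:braid} constructs the equivalences. The reduction to the modules $E^rS$ goes back to \cite{CR}, and our use of it to detect contractible complexes follows Vera \cite{Ver}. The lifting argument is modelled on Rickard's for tilting complexes \cite{Ric}. Section~\ref{sec:app} gives consequences, and two examples concerning the hypotheses.

We use the known invertibility of the even and odd Rickard complexes as an input, and do not give a new proof of it. The grading is essential to our argument. We make no claim about ungraded actions, and we obtain no new case of Brou\'e's conjecture.

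%
\section{Graded theory}\label{sec:graded}
%

\subsection{Graded categories and twisted interchange}

Fix $\eps\in\Bbbk^\times$. Modules are finite-dimensional and $\Z$-graded, and $\Hom=\bigoplus_d\Hom^d$ contains the maps of all degrees. The shift is $(tM)_d=M_{d-1}$, and graded dimensions are Laurent polynomials in $t$. A graded algebra is \emph{connected} if its graded dimension lies in $1+t\N[t]$. For $f\in\N[t^{\pm1}]$ we write $fM$ for the corresponding sum of shifts of $M$. We put $[r]!=[1][2]\cdots[r]$.

Functors are linear and preserve the degrees of morphisms. A \emph{transformation} $f\colon G\to G'$ of degree $|f|$ is a family of maps $f_M\colon GM\to G'M$ of that degree such that
\[
f_N\circ G(\varphi)=\eps^{|f||\varphi|}\,G'(\varphi)\circ f_M
\]
for all homogeneous $\varphi\colon M\to N$. Transformations of degree zero are natural in the usual sense, and $\cong$ always refers to these. The functor $tG$ is defined on morphisms so that the tautological degree one isomorphism $G\to tG$ is a transformation.

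We omit identities in horizontal composites. If $f$ and $g$ are endomorphisms of $G$ and $G'$, then on $GG'$ we have
\begin{equation}\label{eq:interchange}
fg=\eps^{|f||g|}gf,
\end{equation}
and we say that $f$ and $g$ \emph{$\eps$-commute}.

All additive categories below are Krull-Schmidt. A bounded complex is \emph{minimal} if no component of its differential between indecomposable summands is an isomorphism. Every bounded complex is homotopy equivalent to a minimal one, and a contractible minimal complex is zero.

\subsection{Naive actions}

\begin{definition}
A \emph{naive action} consists of finite-dimensional graded algebras $A_\lambda$, almost all zero, with module categories $\cA_\lambda$, and exact functors $E\colon\cA_\lambda\to\cA_{\lambda+2}$ and $F\colon\cA_{\lambda+2}\to\cA_\lambda$ with the following properties.
\begin{enumerate}
\item[(N1)] $F$ is right adjoint to $E$ in degree zero. It is also left adjoint to $E\1_\lambda$, with counit $FE\1_\lambda\to\1_\lambda$ of degree $\lambda+1$ and unit of degree $-\lambda-1$.
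\item[(N2)] There exist isomorphisms
\begin{align*}
FE\1_\lambda&\cong t^{-1}EF\1_\lambda\oplus\textstyle\bigoplus_{0\le p<-\lambda}t^p\1_\lambda &&\text{for $\lambda\le0$},\\
EF\1_\lambda&\cong tFE\1_\lambda\oplus\textstyle\bigoplus_{0\le p<\lambda}t^{-p}\1_\lambda &&\text{for $\lambda\ge0$}.
\end{align*}
\item[(N3)] There is a functor $E^{(2)}$ with $E^2\cong[2]E^{(2)}$.
\end{enumerate}
\end{definition}

We fix a naive action. Let $\fK$ be the 2-category whose objects are the weights, whose 1-morphisms are the summands of finite sums of shifts of words in $E$ and $F$, and whose 2-morphisms are the transformations. We never use that $\fK$ contains all transformations. Any linear sub-2-category which is closed under shifts, sums, and splitting of idempotents, and in which (N1)--(N3) hold, serves equally well.

A transformation is determined by its value on a projective generator, so the spaces of 2-morphisms are finite-dimensional. By (N2), every word is a summand of a sum of shifts of words $E^aF^b$. Hence $\fK$ has finitely many indecomposable 1-morphisms up to shift.

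By \eqref{eq:interchange}, taking mates gives linear isomorphisms just as in the untwisted case. Thus
\begin{equation}\label{eq:adj}
\begin{split}
\grdim\Hom(EX,Y)&=\grdim\Hom(X,FY),\\
\grdim\Hom(FX,\1_\lambda Y)&=t^{\lambda+1}\grdim\Hom(X,E\1_\lambda Y),\\
\grdim\Hom(XE,Y\1_\lambda)&=t^{\lambda+1}\grdim\Hom(X,Y\1_\lambda F).
\end{split}
\end{equation}
Iterating (N2) gives the following identity in the split Grothendieck group:
\begin{equation}\label{eq:FEr}
FE^r\1_\lambda=t^{-r}E^rF\1_\lambda+t^{1-r}[r][-\lambda-r+1]\,E^{r-1}\1_\lambda .
\end{equation}

\subsection{The even and odd 2-categories}

Suppose here that $\eps=\pm1$. The algebra $\NH_r$ has generators $x_1,\dots,x_r$ of degree $1$ and $\tau_1,\dots,\tau_{r-1}$ of degree $-1$. Generators on disjoint strands $\eps$-commute, and
\begin{equation}\label{eq:NH}
\begin{gathered}
\tau_i^2=0,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\\
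x_i\tau_i-\eps\tau_ix_{i+1}=1=\tau_ix_i-\eps x_{i+1}\tau_i .
\end{gathered}
\end{equation}
This is the nilHecke algebra for $\eps=1$ and the odd nilHecke algebra for $\eps=-1\ne1$, with the customary degrees halved. Put $\NH_r^n=\NH_r/(x_1^n)$. Let $\fU^\eps$ be the even \cite{Lau,Rou} or odd \cite{EL,BE} categorification of $\sltwo$. In the odd case we regard a morphism of degree $d$ as having $q$-degree $2d$ and parity $d$. We quote the following results.

\begin{theorem}\label{thm:known}\hfill
\begin{enumerate}
\item \textup{(\cite{Lau,CR,EKL})} The algebra $\NH_r$ is a matrix algebra of graded size $[r]!$ over an algebra concentrated in nonnegative degrees. For $r\le n$ we have $\dim\NH_r^n=r!\,n!/(n-r)!$.
\item \textup{(\cite{KK,KKO,BE}, see also \cite[Section 4.6]{ELV})} Induction and restriction along $\NH_r^n\to\NH_{r+1}^n$, with the transformations given by the last dot and the last crossing, define a 2-representation of $\fU^\eps$ on the graded projective modules over the algebras $\NH_r^n$, $0\le r\le n$.
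\item \textup{(\cite{Rou,Ver} for $\eps=1$, and \cite[Section 5]{ELV}, \cite{BK} for $\eps=-1$)} For every integrable, idempotent complete 2-representation $\mathcal V$ of $\fU^\eps$, the Rickard complex induces an equivalence $K^b(\mathcal V_\lambda)\to K^b(\mathcal V_{-\lambda})$.
\end{enumerate}
\end{theorem}

We spell out the Rickard complex in our normalization. Write $E^r\cong[r]!E^{(r)}$ and let $F^{(r)}$ be the right adjoint of $E^{(r)}$. For $\lambda\ge0$ the term in cohomological degree $r\ge0$ is
\begin{equation}\label{eq:Tr}
T_r=t^{\binom r2}F^{(\lambda+r)}E^{(r)}\1_\lambda .
\end{equation}
The differential is the unit $\1\to FE$ followed by the projections $F^{(a)}F\to F^{(a+1)}$ and $EE^{(r)}\to t^rE^{(r+1)}$. It has degree zero.

%
\section{The 2-category of a lowest weight module}\label{sec:local}
%

In this section $\eps$ is arbitrary. Fix a simple module $S$ with $FS=0$. By (N2) its weight is $-n$ for some $n\ge0$, and $\End(S)=\Bbbk$.

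\subsection{Definition}

By \eqref{eq:FEr},
\begin{equation}\label{eq:FES}
FE^rS\cong t^{1-r}[r][n-r+1]\,E^{r-1}S\qquad(1\le r\le n+1).
\end{equation}
Put $H_r=\End(E^rS)$. Adjunction and \eqref{eq:FES} show that $E^{n+1}S=0$ and that
\begin{equation}\label{eq:dimH}
\grdim H_r=t^{-\binom r2}\,[r]!\,[n][n-1]\cdots[n-r+1]\qquad(0\le r\le n).
\end{equation}
They also show that $F^nE^nS$ is a nonzero sum of shifts of $S$. By the same calculation, if $T$ is simple of weight $\mu$ and $ET=0$, then $E^\mu F^\mu T$ is a nonzero sum of shifts of $T$.

For $r<n$, the functor $E$ kills no nonzero submodule $N$ of $E^rS$. Indeed, \eqref{eq:FES} gives $\Hom(EN,E^{r+1}S)=\Hom(N,FE^{r+1}S)\ne0$. So $E$ embeds $H_r$ in $H_{r+1}$, and we treat this map as an inclusion.

Let $\cP_{-n+2r}$ be the category of summands of finite sums of shifts of $E^rS$. By \eqref{eq:FES}, these categories are preserved by $E$ and $F$. We attach two 2-categories to them.
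\begin{itemize}
\item $\fM_S$ is defined like $\fK$, using the restrictions of $E$ and $F$ to the $\cP_\lambda$ and \emph{all} transformations between the restricted functors.
\item $\fK_S\subseteq\fM_S$ is the image of $\fK$ under restriction.
\end{itemize}
Both satisfy (N1)--(N3). A transformation of functors on $\cP_{-n+2r}$ is the same as a map between their values on $E^rS$ which $\eps$-commutes with $H_r$.

\subsection{Positivity}

\begin{lemma}\label{lem:pos}
Let $\lambda\equiv n \pmod 2$ and $-n\le\lambda\le\lambda+2r\le n$. In both $\fM_S$ and $\fK_S$,
\[
\grdim\End(E^r\1_\lambda)\in t^{-\binom r2}\left(1+t\N[t]\right).
\]
\end{lemma}

\begin{proof}
Write $\grdim\End(E^r\1_\lambda)=t^{-\binom r2}[r]!\,g_r(\lambda)$. From \eqref{eq:adj} and \eqref{eq:FEr} we obtain, for $r\ge1$, an identity which we record in two equivalent forms:
\begin{align}
g_r(\lambda)&=[m]\,g_{r-1}(\lambda)+t^m g_r(\lambda-2), & m&=1-\lambda-r,\label{eq:up}\\
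g_r(\lambda)&=[m']\,g_{r-1}(\lambda+2)+t^{m'}g_r(\lambda+2), & m'&=1+\lambda+r.\label{eq:down}
\end{align}

We first treat $r=0$. Clearly $g_0(-n)=1$. Let $T$ be a simple quotient of $E^nS$, so that $ET=0$. Then $F^nT$ is a nonzero quotient of $F^nE^nS$, hence a sum of shifts of $S$. Since $E^nF^nT$ is a sum of shifts of $T$, so is $E^nS$. Thus $g_0(n)=1$.

For $-n\le\lambda<n$, both $\End(\1_\lambda)$ and $\End(\1_{\lambda+2})$ embed in $\End(E\1_\lambda)$. By \eqref{eq:up} and induction upwards from $-n$, these three algebras are connected for $\lambda\le-1$. By \eqref{eq:down} and induction downwards from $n$, they are connected for $\lambda\ge-1$. This proves the case $r=0$.

Now induct on $r$. Use \eqref{eq:up} upwards in $\lambda$ while $\lambda+r\le0$, and \eqref{eq:down} downwards while $\lambda+r\ge0$. In each case the exponent $m$ or $m'$ is positive, so $g_r(\lambda)\in1+t\Z[[t]]$.
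\end{proof}

\subsection{Spanning sets}

Until the end of Section~\ref{sec:nil} we work in $\fM_S$. For $1\le i\le n$, let $E_i$ be the restriction of $E$ taking $E^{i-1}S$ to $E^iS$. Its source has weight $-\nu_i$, where $\nu_i=n-2i+2$. Put
\[
Z_i=\End(\1_{-n+2i}),\qquad D_i=\End^1(E_i),\qquad R_i=\End(E_{i+1}E_i).
\]

Choose isomorphisms as in (N2). For $0\le p<\nu_i$, the summand $t^p\1$ of $FE_i$ has a mate $y_{i,p}\in\End^p(E_i)$. By Lemma~\ref{lem:pos} we may take $y_{i,0}=1$. The isomorphisms also have a component $\sigma\colon EF\to FE$ of degree $-1$, which is split injective in weights $\le0$ and split surjective in weights $\ge0$. For $1\le i<n$, its mate
\[
\tau_i\colon E_{i+1}E_i\longrightarrow E_{i+1}E_iFE_i\xrightarrow{\ \sigma\ }E_{i+1}FE_{i+1}E_i\longrightarrow E_{i+1}E_i
\]
is nonzero, so it spans the degree $-1$ part of $R_i$. The elements $y_{i,p}$ and $\tau_i$ belong to $\fK_S$.

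\begin{lemma}\label{lem:span}\hfill
\begin{enumerate}
\item For $j<\nu_i$ we have $\End^j(E_i)=\bigoplus_p y_{i,p}Z_{i-1}^{j-p}$. If the target of $E_i$ has weight at least $2$, then $D_i=\Bbbk y'+Z_i^1$ for some $y'$ in $\fK_S$.
\item For $i\ge2$,
\[
H_i=H_{i-1}\tau_{i-1}H_{i-1}\oplus\bigoplus_{0\le p<\nu_i}y_{i,p}H_{i-1}.
\]
An element of $R_{i-1}$ of degree $j$ has no components with $p>j$. Moreover, $H_1\tau_1H_1\cong H_1\otimes H_1$ by multiplication.
\item Let $i<n$. If $i=1$ or $\nu_i\ge3$, then $R_i^0=\Bbbk+D_i\tau_i+\tau_iD_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose $\End(E_i)\cong\Hom(\1,FE_i)$ by (N2). By \eqref{eq:adj}, the summand $t^{-1}EF$ contributes $t^{\nu_i}\grdim\End(E_{i-1})$, which has no terms of degree less than $\nu_i$. For the second statement, decompose $\End(E_i)\cong\Hom(E_iF,\1)$ in the same way.

(2) Decompose $H_i\cong\Hom(E^{i-1}S,FE^iS)$ by (N2). The summand $t^p\1$ gives $y_{i,p}H_{i-1}$, and the complement consists of the maps that factor through $\sigma$. Let $\eta\colon\1\to FE$ be the unit. By \eqref{eq:FES}, every map $E^{i-1}S\to EFE^{i-1}S$ is a sum of maps $E(F(a)\circ\eta)\circ b$ with $a,b\in H_{i-1}$ homogeneous. The composite of this map with $\sigma$ has mate $a\tau_{i-1}b$, up to a nonzero scalar. This gives the decomposition.

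The same decomposition of $R_{i-1}\cong\Hom(E_{i-1},FE_iE_{i-1})$ has components $y_{i,p}\End(E_{i-1})$, and these lie in degrees $\ge p$. The last assertion follows by comparing dimensions, using \eqref{eq:dimH}.

(3) Here $\nu_i\ge2$, and $R_i\cong\Hom(E_i,FE_{i+1}E_i)$ with
\[
FE_{i+1}E_i\cong[\nu_i-2]E_i\oplus t^{-1}[\nu_i]E_i\oplus t^{-2}E_iE_{i-1}F .
\]
As in (2), the first two terms contribute the spaces $y_{i+1,p}\End(E_i)$ and $y_{i,p}\tau_i\End(E_i)$. The third is zero if $i=1$. Otherwise it contributes $t^{\nu_i-1}\grdim R_{i-1}$, which starts in degree $\nu_i-2\ge1$.
\end{proof}

%
\section{NilHecke relations and cyclotomic quotients}\label{sec:nil}
%

We keep the module $S$ and the notation of Section~\ref{sec:local}.

\subsection{Two strands}\label{sec:two}

By (N3) and Lemma~\ref{lem:pos}, $R_i$ is an algebra of $2\times2$ matrices over a connected algebra, and $\tau_i$ is a nonzero multiple of the matrix unit of degree $-1$. In particular $\tau_i^2=0$, and the kernel of $\tau_i$ equals its image in every $R_i$-module. Define $\partial_i\colon R_i^1\to\Bbbk$ by
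\[
\tau_i\,x\,\tau_i=\partial_i(x)\,\tau_i .
\]
If $\partial_i(x)\ne0$, then the nonzero columns of $\tau_i$ and $x\tau_i$ form a basis of the column module. Hence
\begin{equation}\label{eq:basis}
1\in\tau_iR_i+x\tau_iR_i,
\end{equation}
and for any $u,v\in R_i\tau_i$ there is a unique $z\in R_i$ with $z\tau_i=u$ and $zx\tau_i=v$.

\begin{lemma}\label{lem:nondeg}
The map $\partial_i$ vanishes on $Z_{i-1}^1$. If $i=1$ or $\nu_i\ge3$, then its kernel on $D_i$ is exactly $Z_{i-1}^1$.
\end{lemma}

\begin{proof}
Elements of $Z_{i-1}$ $\eps$-commute with $\tau_i$, which gives the first claim. The image of $R_i^0$ in the simple quotient $\mathrm{Mat}_2(\Bbbk)$ of $R_i$ consists of all diagonal matrices. If $\partial_i(D_i)$ were zero, then $D_i\tau_i$ and $\tau_iD_i$ would map to zero there, contradicting Lemma~\ref{lem:span}(3). Finally, $Z_{i-1}^1$ has codimension one in $D_i$ by Lemma~\ref{lem:span}(1).
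\end{proof}

Suppose that $\eps=\pm1$ and that $x\in R_i^1$ has $\partial_i(x)=1$. Write $\tau=\tau_i$. Since $(\tau x-1)\tau=0$, we have $\tau x-1\in R_i\tau$. We may therefore define $x'\in R_i^1$ by
\begin{equation}\label{eq:xprime}
x'\tau=\eps(\tau x-1),\qquad x'x\tau=\eps\,x\,x'\tau .
\end{equation}
Put $\rho=x'x-\eps xx'$. Then
\begin{equation}\label{eq:rho}
\tau x'=\eps(x\tau-1),\qquad \rho\tau=0,\qquad\tau\rho=0 .
\end{equation}
The first identity is checked by multiplying on the right by $\tau$ and by $x\tau$. The second is part of the definition. For the third, the two mixed relations give $\tau\rho=\eps x(\tau x-1)-\eps x'x\tau=-\eps\rho\tau$.

\subsection{The interchange constant}

For $n\ge2$ put $x=y_{1,1}$, which spans $H_1^1$. Since $Z_0=\Bbbk$, Lemma~\ref{lem:nondeg} allows us to rescale $\tau=\tau_1$ so that $\partial_1(x)=1$. Note that $R_1=H_2$.

\begin{proposition}\label{prop:base}
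If $n\ge4$, then $\eps=\pm1$. If $n\ge2$ and $\eps=\pm1$, then $x'x=\eps xx'$ and $H_1=\Bbbk[x]/(x^n)$.
\end{proposition}

\begin{proof}
Let $C=\End(E^{(2)}S)$. By \eqref{eq:dimH}, $\grdim C=[n][n-1]/[2]$. The algebra $H_2$ is the endomorphism algebra of a free right $C$-module with basis $w,xw$, where $\tau w=0$ and $\tau xw=w$. Write
\[
x^2w=xwa+wb,\qquad a\in C^1,\quad b\in C^2 .
\]
If $a=0$, then $\tau x+x\tau=1$. For $n\ge3$ this contradicts the directness of the sum in Lemma~\ref{lem:span}(2). So for $n\ge3$ we have $a\ne0$ and $x^2\ne0$.

This settles the cases $n=2,3$. Indeed, $H_1$ has graded dimension $[n]$, so it is generated by $x$. By \eqref{eq:rho}, the only possible nonzero entry of $\rho$ lies in $C^3$, which is zero.

Now let $n\ge4$ and put $y=y_{2,1}$, so that $yx=\eps xy$. As $C^1=\Bbbk a$, we have $yw=\alpha xw+\gamma wa$ for scalars $\alpha$ and $\gamma$. If $\gamma=0$, then $y=\alpha x+(\eps-1)\alpha x^2\tau$, which again contradicts Lemma~\ref{lem:span}(2). Rescale $y$ so that $\gamma=1$.

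By the same lemma, $H_2^1$ is spanned by $x$, $y$, $x^2\tau$, $x\tau x$, and $\tau x^2$. Applying these to $xw$ and taking the coefficient of $w$ gives $b$, $\eps\alpha b$, $b$, $0$, and $a^2+b$. These must span $C^2$, which has dimension two. Hence $a^2$ and $b$ are linearly independent.

Expand both sides of $yx^2w=\eps^2x^2yw$, using $x^3w=xw(a^2+b)+wba$. The coefficients of $xw$ give
\[
\eps(\alpha+1)a^2+\alpha b=\eps^2\big((\alpha+1)a^2+\alpha b\big).
\]
If $\eps\ne1$, it follows that $\alpha=-1$, and then that $\eps=-1$. This proves the first claim.

By \eqref{eq:xprime}, $x'w=\eps(wa-xw)$. Hence $x'=-y$ when $\eps\ne1$, and $x'=y-(\alpha+1)x$ when $\eps=1$. In both cases $x'x=\eps xx'$.

It remains to show that $x^{n-1}\ne0$. Suppose that $x^d=0\ne x^{d-1}$ with $d\le n-1$. We have
\[
\tau x^d=\eps^d(x')^d\tau+h,\qquad h=\sum_{p+q=d-1}\eps^q(x')^qx^p .
\]
Multiplying on the right by $\tau$ gives $h\tau=0$. The element $v=\sum_{p+q=d-1}\eps^{pq}x^p\tau x^q$ is nonzero in $H_1\tau H_1\cong H_1\otimes H_1$. Moving $\tau$ to the right, we find that $v=v-h\tau$ is a polynomial of degree $d-2$ in $x$ and $y$. For $j\le d-2<\nu_2$, Lemma~\ref{lem:span}(1) shows that $y^j\in\bigoplus_py_{2,p}H_1$. So $v$ lies in this sum as well, contradicting Lemma~\ref{lem:span}(2).
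\end{proof}

\begin{theorem}\label{thm:sign}
If a naive action has $A_\lambda\ne0$ for some $|\lambda|\ge4$, then $\eps=\pm1$.
\end{theorem}

\begin{proof}
If $T$ is simple of maximal weight $\mu$, then $F^\mu T\ne0$. So the minimal weight is at most $-4$. Apply Proposition~\ref{prop:base} to a simple module of that weight.
\end{proof}

\subsection{Adding a strand}

\begin{theorem}\label{thm:nilhecke}
Let $\eps=\pm1$. After rescaling the $\tau_i$, there are $x_i\in D_i$ satisfying the relations \eqref{eq:NH}. They define compatible isomorphisms
\[
\NH_r^n\xrightarrow{\ \sim\ }\End(E^rS)\qquad(0\le r\le n).
\]
\end{theorem}

\begin{proof}
For $n\le1$ there is nothing to prove. For $n\ge2$ put $x_1=x$. We construct $x_{i+1}$ by induction on $i$, and show along the way that the dots and crossings generate $H_i$. The theorem then follows by comparing \eqref{eq:dimH} with Theorem~\ref{thm:known}(1).

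By Proposition~\ref{prop:base}, $x_1$ generates $H_1$, and $x_2=x'$ $\eps$-commutes with it. So $x_2\in D_2$, and the relations on two strands hold by \eqref{eq:xprime} and \eqref{eq:rho}. Now let $2\le i\le n$, and suppose that $x_1,\dots,x_i$ have been constructed and $\tau_1,\dots,\tau_{i-1}$ rescaled.

\emph{Generation.} We claim that $H_{i-1}$, $\tau_{i-1}$, and $x_i$ generate $H_i$. By Lemma~\ref{lem:span}(2), it suffices to obtain each $y_{i,p}$, which we do by induction on $p$. The element $y_{i,p}\tau_{i-1}\in R_{i-1}$ has degree $p-1$, so by the same lemma it involves only the $y_{i,p'}$ with $p'<p$. The claim now follows from
\[
y_{i,p}=y_{i,p}(x_{i-1}\tau_{i-1}-\eps\tau_{i-1}x_i)=\eps^px_{i-1}(y_{i,p}\tau_{i-1})-\eps(y_{i,p}\tau_{i-1})x_i .
\]
If $i=n$ we are done, so assume that $i<n$.

\emph{The braid relation.} In computations inside $\End(E_{i+1}E_iE_{i-1})$ we renumber the three strands as $1,2,3$. This algebra vanishes in degree $-4$ by Lemma~\ref{lem:pos}. Therefore
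\begin{align*}
\tau_2\tau_1\tau_2&=\tau_2\tau_1\tau_2(x_1\tau_1-\eps\tau_1x_2)=\eps\,\tau_2\tau_1x_1\tau_2\tau_1\\
&=\eps\,\tau_2(1+\eps x_2\tau_1)\tau_2\tau_1=\tau_2x_2\cdot\tau_1\tau_2\tau_1 .
\end{align*}
The element $\tau_1\tau_2\tau_1$ is killed on the left by $\tau_2$, so it lies in the image of $\tau_2$. In the original numbering, we conclude that
\begin{equation}\label{eq:braid}
\tau_i\tau_{i-1}\tau_i=\partial_i(x_i)\,\tau_{i-1}\tau_i\tau_{i-1}.
\end{equation}

\emph{The scalar $\partial_i(x_i)$ is nonzero.} Observe first that $x_i\notin Z_{i-1}$ when $\nu_i\ge1$. Otherwise $1=\tau_{i-1}x_{i-1}-\eps x_i\tau_{i-1}$ would lie in $H_{i-1}\tau_{i-1}H_{i-1}$, contrary to Lemma~\ref{lem:span}(2). If $\nu_i\ge3$, Lemma~\ref{lem:nondeg} now gives $\partial_i(x_i)\ne0$.

Let $\nu_i\le2$ and suppose that $\partial_i(x_i)=0$. Then $\tau_i\tau_{i-1}\tau_i=0$ by \eqref{eq:braid}. We also have $\tau_iy_{i,p}\tau_i=0$ for $0\le p<\nu_i$. This is clear for $p=0$, and for $\nu_i=2$ it follows from $D_i=\Bbbk x_i+Z_{i-1}^1$. Since $\tau_i$ $\eps$-commutes with $H_{i-1}$, Lemma~\ref{lem:span}(2) gives $\tau_iH_i\tau_i=0$. But $\nu_{i+1}\le0$, so $H_{i+1}=H_i\tau_iH_i$. This unital algebra would have square zero, a contradiction.

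Rescale $\tau_i$ so that $\partial_i(x_i)=1$. Then \eqref{eq:braid} is the braid relation. Define $x_{i+1}=x_i'\in R_i$ by \eqref{eq:xprime}. The two mixed relations hold by \eqref{eq:xprime} and \eqref{eq:rho}, and $x_{i+1}$ $\eps$-commutes with $H_{i-1}$ by \eqref{eq:interchange}.

\emph{Naturality of $x_{i+1}$.} Renumber the strands again and put
\[
\rho=x_3x_2-\eps x_2x_3,\qquad \zeta=x_3\tau_1-\eps\tau_1x_3 .
\]
We know that $\rho\tau_2=0$, and we must show that $\rho=\zeta=0$. The relations on the first two strands, together with $x_3x_1=\eps x_1x_3$, give
\begin{equation}\label{eq:zeta}
\zeta x_1=x_2\zeta+\eps\rho\tau_1,\qquad \zeta x_2=x_1\zeta-\eps\tau_1\rho .
\end{equation}
Let $W=\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$. From $x_3\tau_2\tau_1=\tau_2\tau_1x_1-\tau_2-\eps\tau_1$ we obtain
\[
\tau_1x_3\tau_2\tau_1=Wx_1-\tau_1\tau_2,\qquad x_3W=\eps(Wx_1-\tau_1\tau_2).
\]
Thus $\zeta\tau_2\tau_1=0$. Since $\rho W=0$, the first identity in \eqref{eq:zeta} gives $\zeta x_1\tau_2\tau_1=0$. Now $\tau_2=\eps x_1\tau_2\tau_1-\eps\tau_2\tau_1x_2$, so $\zeta\tau_2=0$. The second identity in \eqref{eq:zeta} gives $\zeta x_2\tau_2=0$, and hence $\zeta=0$ by \eqref{eq:basis}. Returning to the first identity, we get $\rho\tau_1=0$. As $\rho$ commutes with $x_1$, it follows that $\rho=\rho(x_1\tau_1-\eps\tau_1x_2)=0$.

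We have shown that $x_{i+1}$ $\eps$-commutes with a set of generators of $H_i$. It therefore defines an element of $D_{i+1}$, which completes the induction.
\end{proof}

For a bounded complex $X$ of 1-morphisms, let $X^\vee$ be its right adjoint, formed termwise. We call $X$ \emph{invertible} if the unit $\1\to X^\vee X$ and the counit $XX^\vee\to\1$ are homotopy equivalences.

\begin{corollary}\label{cor:local}
Let $\eps=\pm1$. In $\fM_S$ we have $E^r\cong[r]!E^{(r)}$, and each nonzero $E^{(r)}\1_\lambda$ has connected endomorphism algebra. For $\lambda\ge0$ there is an invertible complex $\Theta_S\1_\lambda$ over $\fM_S$ with terms \eqref{eq:Tr}.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:known}(1) and Lemma~\ref{lem:pos}. The functor $\Hom(E^rS,-)$ identifies $\cP_{-n+2r}$ with the projective right $\NH_r^n$-modules, and it identifies $E$ with induction. We pass to left modules by the anti-automorphism $x_i\mapsto x_i$, $\tau_i\mapsto\eps\tau_i$, understood in the super sense in the odd case. By Theorem~\ref{thm:known}(2), the $x_i$ and $\tau_i$ define a 2-functor $\fU^\eps\to\fM_S$. Let $\Theta_S$ be the image of the Rickard complex. Apply Theorem~\ref{thm:known}(3) to the 2-representations $\fM_S(\pm\lambda,-)$, and evaluate the unit and counit on $\1_{\pm\lambda}$.
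\end{proof}

%
\section{Braiding complexes}\label{sec:braid}
%

From now on $\eps=\pm1$, and $S$ runs over the simple modules killed by $F$. There are finitely many of these up to shift. The dots of Theorem~\ref{thm:nilhecke} depend on $S$, and we have not shown that they belong to $\fK_S$. We now pass from the $\fM_S$ to the $\fK_S$, and from there to $\fK$.

\subsection{Divided powers}

Let $\fJ$ be the ideal of 2-morphisms of $\fK$ which vanish in every $\fK_S$. Let $\fJ^m$ be the span of the vertical composites of $m$ of its elements. Each $\fJ^m$ is stable under vertical and horizontal composition with arbitrary 2-morphisms.

\begin{lemma}\label{lem:nilp}
Every nonzero 1-morphism of $\fK$ is nonzero in some $\fK_S$, and $\fJ^m=0$ for large $m$.
\end{lemma}

\begin{proof}
Let $T$ be a simple module. Take $r$ maximal with $F^rT\ne0$, and let $S$ be a simple submodule of $F^rT$. Then $FS=0$, and $T$ is a quotient of $E^rS$ by adjunction. So an exact functor that kills all the $E^rS$ is zero. It follows that $\fJ$ contains no nonzero idempotent. Each category of 1-morphisms has an additive generator with finite-dimensional endomorphism algebra, so $\fJ$ is nilpotent.
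\end{proof}

The quotient functors $\fK\to\fK/\fJ\to\fK_S$ are full. They therefore send indecomposables to indecomposables or to zero, and they keep the surviving ones pairwise non-isomorphic. In particular they preserve minimal complexes.

\begin{proposition}\label{prop:divided}
There are 1-morphisms $E^{(r)}$ in $\fK$ with $E^r\cong[r]!E^{(r)}$.
\end{proposition}

\begin{proof}
Let $r\ge2$, and let $S$ be such that $E^r\1_\lambda\ne0$ in $\fM_S$. By Corollary~\ref{cor:local}, the semisimple quotient $Q$ of $\End_{\fM_S}(E^r\1_\lambda)$ is a matrix algebra over $\Bbbk$ of graded size $[r]!$. It is generated by the images of the dots and crossings. We claim that the image $Q'$ of $\End_{\fK_S}(E^r\1_\lambda)$ is all of $Q$.

The algebra $Q'$ contains the crossings. Either $\lambda\le-2$ or $\lambda+2r\ge2$. In the first case, Lemma~\ref{lem:span}(1) shows that the dot on the first strand differs from an element of $\fK_S$ by a degree one endomorphism of $\1_\lambda$. Such an endomorphism is nilpotent and $\eps$-commutes with all of $\End(E^r\1_\lambda)$, so it vanishes in $Q$. Thus $Q'$ contains the first dot. In the second case it contains the last dot, for the same reason.

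The relations \eqref{eq:NH} give
\[
x_{i+1}=x_i(\tau_ix_i-1)+\eps(\tau_ix_i-1)x_i(1-x_i\tau_i).
\]
The relations on two strands are symmetric under $x_i\leftrightarrow x_{i+1}$, $\tau_i\mapsto-\eps\tau_i$, so $x_i$ is likewise a polynomial in $x_{i+1}$ and $\tau_i$. Hence $Q'$ contains all the dots, which proves the claim.

It follows that in $\fK_S$ the 1-morphism $E^r\1_\lambda$ has a single indecomposable summand up to shift, with multiplicity $[r]!$. By Lemma~\ref{lem:nilp}, every indecomposable summand of $E^r\1_\lambda$ in $\fK$ survives in some $\fK_S$. So each has multiplicity $[r]!$, up to a shift.
\end{proof}

Let $F^{(r)}$ be the right adjoint of $E^{(r)}$. The formula \eqref{eq:Tr} now defines 1-morphisms $T_r$ of $\fK$, and these restrict to the terms of every $\Theta_S$.

\subsection{Graded dimensions and indecomposables}

Call $F^{(a)}E^{(b)}\1_\lambda$ with $\lambda\ge a-b$, and $E^{(a)}F^{(b)}\1_\lambda$ with $\lambda<b-a$, the \emph{canonical} 1-morphisms. The next lemma is the usual almost orthonormality of Lusztig's basis \cite{Lus,Lau}. We include the computation because it must apply to $\fK_S$.

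\begin{lemma}\label{lem:canonical}
The following hold in both $\fK_S$ and $\fM_S$.
\begin{enumerate}
\item The nonzero canonical 1-morphisms have connected endomorphism algebras. Up to shift, they form a complete irredundant list of the indecomposables.
\item If $T_{r+1}\ne0$, then $\Hom^0(T_r,T_{r+1})$ is one-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin $q=t^{1/2}$ to the split Grothendieck group, and put $e1_\lambda=E\1_\lambda$ and $f1_{\lambda+2}=q^{\lambda+1}F\1_{\lambda+2}$. Then (N2) becomes the defining relation of idempotented quantum $\sltwo$. The divided powers $e^{(c)}$ and $f^{(c)}$ are the classes of $E^{(c)}$ and $F^{(c)}$, up to powers of $q$. Since the canonical basis spans, every indecomposable is a shift of a summand of a canonical 1-morphism.

Extend $\langle X,Y\rangle=\grdim\Hom(X,Y)$ sesquilinearly. If $X$ has target $\mu$, then \eqref{eq:adj} gives
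\[
\langle e^{(c)}X,Y\rangle=q^{-c(\mu+c)}\langle X,f^{(c)}Y\rangle,\qquad
\langle f^{(c)}Y,X\rangle=q^{c(\mu+c)}\langle Y,e^{(c)}X\rangle .
\]
Take $X=f^{(a)}e^{(b)}1_\lambda$ and $Y=f^{(a+d)}e^{(b+d)}1_\lambda$, with $s=\lambda+b-a\ge0$. Move $f^{(a)}$ to the right argument and apply the standard identity
\[
e^{(a)}f^{(a+d)}1_{\lambda+2b+2d}=\sum_{\max(0,-d)\le i\le a}\qbin{s+a+b+d}{a-i}f^{(i+d)}e^{(i)}1_{\lambda+2b+2d},
\]
in which the binomial coefficients are symmetric in $q$. Then move $f^{(i+d)}$ back to the left and merge the divided powers of $e$. The lowest power of $q$ in the coefficient of the $i$th term is
\[
a(s+b)-(a-i)(s+b+d+i)+(i+d)(s+a+b+i+d)-(i+d)b-i(b+d).
\]
Simplifying, we obtain
\begin{equation}\label{eq:form}
\langle X,Y\rangle=\sum_iq^{\,i(s+i)+(i+d)(s+i+d)}\,u_i\,\grdim\End(E^{(b+d+i)}\1_\lambda)
\end{equation}
with $u_i\in1+t\N[t]$. The endomorphism algebras on the right are zero or connected. The exponent is positive unless $i=d=0$. The other canonical 1-morphisms are treated by exchanging $e$ with $f$ and $\lambda$ with $-\lambda$. This proves (1).

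The class of $T_r$ is $q^{\binom\lambda2-r}f^{(\lambda+r)}e^{(r)}1_\lambda$. So $\grdim\Hom(T_r,T_{r+1})$ is $q^{-1}$ times the sum \eqref{eq:form} with $s=0$ and $d=1$. The exponents in that sum are $1,5,13,\dots$, and (2) follows.
\end{proof}

\begin{corollary}\label{cor:detect}
A bounded complex over $\fK$ or over $\fK/\fJ$ is contractible if its image in every $\fM_S$ is contractible.
\end{corollary}

\begin{proof}
We may assume that the complex is minimal. Its image in $\fK_S$ is minimal. By Lemma~\ref{lem:canonical}(1) it stays minimal in $\fM_S$, so it is zero there. Now apply Lemma~\ref{lem:nilp}.
\end{proof}

\subsection{Invertibility}

\begin{theorem}\label{thm:main}
Consider a naive action with $\eps=\pm1$, and let $\lambda\ge0$. There is an invertible complex of exact functors
\[
\Theta\1_\lambda=\Big(F^{(\lambda)}\longrightarrow F^{(\lambda+1)}E\longrightarrow tF^{(\lambda+2)}E^{(2)}\longrightarrow\cdots\Big)\1_\lambda
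\]
over $\fK$, with terms \eqref{eq:Tr}. It induces equivalences
\[
K^b(\cA_\lambda)\xrightarrow{\ \sim\ }K^b(\cA_{-\lambda}),\qquad D^b(\cA_\lambda)\xrightarrow{\ \sim\ }D^b(\cA_{-\lambda}).
\]
The algebras $A_\lambda$ and $A_{-\lambda}$ are also derived equivalent as ungraded algebras.
\end{theorem}

By Theorem~\ref{thm:sign}, the condition $\eps=\pm1$ is automatic unless all weights lie in $[-3,3]$.

\begin{proof}
We first construct the complex modulo $\fJ$. Suppose that $T_{r+1}\ne0$ in $\fM_S$. Then the differential $T_r\to T_{r+1}$ of $\Theta_S$ is nonzero. Otherwise $\Theta_S\1_\lambda$ would be the sum of two nonzero minimal complexes. This is impossible, because by invertibility its degree zero endomorphisms in the homotopy category form the algebra $\End^0(\1_\lambda)=\Bbbk$.

By Lemma~\ref{lem:canonical}(2), the elements of $\Hom^0_{\fK}(T_r,T_{r+1})$ that vanish in such a $\fK_S$ form a proper subspace. Since $\Bbbk$ is infinite, we can choose $d_r$ outside these finitely many subspaces. By the same lemma, the restriction of $d_r$ to each $\fM_S$ agrees with the differential of $\Theta_S$ up to a nonzero scalar. Hence $d=(d_r)$ satisfies $d^2\in\fJ$. It defines a complex $\overline\Theta$ over $\fK/\fJ$ whose image in each $\fM_S$ is isomorphic to $\Theta_S\1_\lambda$. Applying Corollary~\ref{cor:detect} to the cones of the unit and counit, we see that $\overline\Theta$ is invertible.

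Next we correct $d$. Only 2-morphisms of degree zero are involved, so the interchange law is untwisted. Suppose that $d^2\in\fJ^m$ for some $m\ge1$, and let $\fN$ be the degree zero part of $\fJ^m/\fJ^{m+1}$. The 2-morphisms of $\fK/\fJ$ act on $\fN$ by vertical and horizontal composition. For bounded complexes $X$ and $Y$ over $\fK/\fJ$ we therefore have a complex of vector spaces $\fN(X,Y)$, whose cohomology depends only on the homotopy types of $X$ and $Y$. Taking mates and using invertibility gives
\[
\fN(\overline\Theta,\overline\Theta)\cong\fN(\1_\lambda,\overline\Theta^\vee\overline\Theta)\simeq\fN(\1_\lambda,\1_\lambda).
\]
The last complex is concentrated in cohomological degree zero. Thus $H^2\fN(\overline\Theta,\overline\Theta)=0$.

Since $d^2$ commutes with $d$, its class is a 2-cocycle of $\fN(\overline\Theta,\overline\Theta)$. So there is an $h$ of cohomological degree one, with components in $\fJ^m$, such that $d^2\equiv dh+hd$ modulo $\fJ^{m+1}$. Then $(d-h)^2\in\fJ^{m+1}$, and $d-h$ still lifts the differential of $\overline\Theta$. By Lemma~\ref{lem:nilp}, after finitely many steps we have $d^2=0$.

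This defines a complex $\Theta\1_\lambda$ over $\fK$ which lifts $\overline\Theta$. It is invertible by Corollary~\ref{cor:detect}. Its terms and those of its adjoint are exact, so it induces equivalences of homotopy categories and of derived categories. Finally, exact functors are given by graded bimodules, and transformations of degree zero by bimodule maps. Forgetting the gradings gives the last statement.
\end{proof}

%
\section{Applications}\label{sec:app}
%

\subsection{Superalgebras and Weyl group orbits}

Write $Q$ and $\Pi$ for the grading and parity shifts on modules over a graded superalgebra.

\begin{corollary}\label{cor:super}
Let $B_\lambda$ be finite-dimensional graded superalgebras, almost all zero. Let $E$ and $F$ be exact functors given by graded superbimodules. Suppose that \textup{(N1)--(N3)} hold through superbimodule maps, with $t=Q^c\Pi^p$ for some $c\ge1$ and $p\in\Z/2$. Then $B_\lambda$ and $B_{-\lambda}$ are derived superequivalent.
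\end{corollary}

\begin{proof}
Keep only the maps of degree $cj$ and parity $pj$, for $j\in\Z$, and assign them degree $j$. The graded supermodules over $B_\lambda$ then form the module category of a finite-dimensional graded algebra. A projective generator is $\bigoplus_{0\le a<c}Q^a(B_\lambda\oplus\Pi B_\lambda)$. Superbimodule maps give transformations with $\eps=(-1)^p$. Take these as the 2-morphisms of $\fK$. Theorem~\ref{thm:main} then produces an invertible complex of superbimodules.
\end{proof}

In particular, consider graded superalgebras $B_\mu$ indexed by the weights of an integrable module for a Kac-Moody algebra. Suppose that for each simple root there are functors $E_i$ and $F_i$ as in Corollary~\ref{cor:super}, and that the root strings are finite. Then $B_\mu$ and $B_{w\mu}$ are derived superequivalent for every $w$ in the Weyl group. For cyclotomic quiver Hecke superalgebras this is the known conclusion of \cite{ELV,BK}. Here no quiver Hecke superalgebra is required to act.

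\subsection{Abstract 2-categories}

\begin{corollary}
Let $\mathfrak C$ be a graded, additive, idempotent complete 2-category with shifts, whose interchange law is \eqref{eq:interchange} with $\eps=\pm1$. Assume that its graded spaces of 2-morphisms are finite-dimensional. Suppose that finitely many objects of $\mathfrak C$, indexed by weights, are joined by 1-morphisms $E$ and $F$ satisfying \textup{(N1)--(N3)}. Then all divided powers of $E$ exist, and there is an invertible complex over $\mathfrak C$ with terms \eqref{eq:Tr}.
\end{corollary}

\begin{proof}
Let $\fK\subseteq\mathfrak C$ consist of the summands of sums of shifts of words in $E$ and $F$. The category $\bigoplus_\mu\fK(\mu,\lambda)$ has an additive generator up to shift. It is therefore the category of projective modules over a finite-dimensional graded algebra $A_\lambda$. Composition with 1-morphisms and 2-morphisms extends to all modules by right exactness, and the extended functors are exact by (N1). Evaluation on the objects $\1_\lambda$ shows that this action of $\fK$ is faithful. So Proposition~\ref{prop:divided} and Theorem~\ref{thm:main} apply.
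\end{proof}

\subsection{Two examples}

Take $\eps=1$. The first example shows that Theorem~\ref{thm:main} fails if the relations are imposed only on Grothendieck groups.

\begin{example}
Let $A_0=\Bbbk[u,v]/(u^2,v^4)$ with $u$ and $v$ of degree one. Let $A_{-2}$ be the subalgebra generated by $v$, and let $A_2$ be the subalgebra generated by $u$ and $v^2$. Then $A_0$ is a Frobenius extension of each, free of graded rank $[2]$. Let $E$ be induction from $A_{-2}$ to $A_0$ and restriction from $A_0$ to $A_2$, and let $F$ be its right adjoint. Condition (N1) holds. The three algebras are local, so comparing graded dimensions shows that (N2) and (N3) hold on Grothendieck groups. However, $A_{-2}$ and $A_2$ are commutative and not isomorphic, so they are not derived equivalent.
\end{example}

The second example shows that (N3) does not follow from (N1) and (N2), and that Theorem~\ref{thm:nilhecke} fails without it. Compare the degenerate actions of \cite[Remark 5.19]{CR}.

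\begin{example}
Let $A=\Bbbk[u,v]/(u^2,v^2)$ with $|u|=1$ and $|v|=2$, and let $\operatorname{tr}\colon A\to\Bbbk$ take the coefficient of $uv$. Form the $A$-bimodule
\[
H=A\oplus A\tau A\oplus Ay,
\]
where $A\tau A$ is free on a generator of degree $-1$ and $y$ is central of degree $1$. Define a multiplication by $\tau a\tau=\operatorname{tr}(a)y$ for $a\in A$, and $y\tau=\tau y=y^2=0$. It is associative because all triple products in $A\tau A\oplus Ay$ vanish. Taking the coefficient of $y$ makes $H$ a Frobenius extension of $A$.

Place the algebras $\Bbbk,A,H,A,\Bbbk$ in weights $-4,-2,0,2,4$. Let $E$ be induction twice and then restriction twice, and let $F$ be its right adjoint. The Frobenius structures give (N1). Condition (N2) holds in weights $\pm4$ because $\grdim A=[4]$, and in weights $\pm2$ by the displayed decomposition. In weight $0$ both sides are the same shift of $H\otimes_AH$. For $S=\Bbbk$ in weight $-4$, the module $E^2S=H$ is indecomposable since $H$ is local, and $\End(ES)=A$ is not a truncated polynomial ring.
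\end{example}

\begin{thebibliography}{CKL2}

\bibitem[BE]{BE} J. Brundan and A. P. Ellis, \emph{Super Kac-Moody 2-categories}, Proc. Lond. Math. Soc. \textbf{115} (2017).

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Odd Grassmannian bimodules and derived equivalences for spin symmetric groups}, arXiv:2203.14149.

\bibitem[Cau]{Cau} S. Cautis, \emph{Rigidity in higher representation theory}, arXiv:1409.0827.

\bibitem[CKL1]{CKL1} S. Cautis, J. Kamnitzer, and A. Licata, \emph{Coherent sheaves and categorical $\sltwo$ actions}, Duke Math. J. \textbf{154} (2010).

\bibitem[CKL2]{CKL2} S. Cautis, J. Kamnitzer, and A. Licata, \emph{Derived equivalences for cotangent bundles of Grassmannians via categorical $\sltwo$ actions}, J. Reine Angew. Math. \textbf{675} (2013).

\bibitem[CL]{CL} S. Cautis and A. D. Lauda, \emph{Implicit structure in 2-representations of quantum groups}, Selecta Math. \textbf{21} (2015).

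\bibitem[CR]{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\sltwo$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem[ELV]{ELV} M. Ebert, A. D. Lauda, and L. Vera, \emph{Derived superequivalences for spin symmetric groups and odd $\sltwo$-categorifications}, arXiv preprint, March 2022.

\bibitem[EKL]{EKL} A. P. Ellis, M. Khovanov, and A. D. Lauda, \emph{The odd nilHecke algebra and its diagrammatics}, Int. Math. Res. Not. (2014).

\bibitem[EL]{EL} A. P. Ellis and A. D. Lauda, \emph{An odd categorification of $U_q(\sltwo)$}, Quantum Topol. \textbf{7} (2016).

\bibitem[Kam]{Kam} J. Kamnitzer, \emph{Categorification of Lie algebras \textup{[}d'apr\`es Rouquier, Khovanov-Lauda\textup{]}}, arXiv:1307.0498.

\bibitem[KK]{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math. \textbf{190} (2012).

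\bibitem[KKO]{KKO} S.-J. Kang, M. Kashiwara, and S.-j. Oh, \emph{Supercategorification of quantum Kac-Moody algebras}, Adv. Math. \textbf{242} (2013); part II, Adv. Math. \textbf{265} (2014).

\bibitem[KL]{KL} A. Kleshchev and M. Livesey, \emph{RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras}, Mem. Amer. Math. Soc. \textbf{309} (2025).

\bibitem[Lau]{Lau} A. D. Lauda, \emph{A categorification of quantum $\mathrm{sl}(2)$}, Adv. Math. \textbf{225} (2010).

\bibitem[Lus]{Lus} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Put]{Put} K. K. Putyra, \emph{A 2-category of chronological cobordisms and odd Khovanov homology}, Banach Center Publ. \textbf{103} (2014).

\bibitem[Ric]{Ric} J. Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra \textbf{142} (1991).

\bibitem[Rou]{Rou} R. Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

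\bibitem[SV]{SV} L. Schelstraete and P. Vaz, \emph{Odd Khovanov homology and higher representation theory}, arXiv:2311.14394.

\bibitem[Ver]{Ver} L. Vera, \emph{Faithfulness of simple 2-representations of $\sltwo$}, arXiv:2011.13003.

\end{thebibliography}

\end{document}
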